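# Locally compact Stone duality without relative compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bice and Starling proved that the relatively compact lattice bases of locally compact Hausdorff spaces, ordered by inclusion, are finitely axiomatizable. We remove relative compactness without adding anything to the language. One first-order sentence about inclusion axiomatizes the theory of all union-closed bases of locally compact Hausdorff spaces, and every countable model of it is such a basis. A variant gives a duality in all cardinalities that properly contains the Bice–Starling representation theorem. We show that countability and closure under unions cannot be dropped from the first result. We also answer a question of Bice and Kubiś on relatively compact $T_1$ subbases: they have a second-order characterization, and it is optimal because the countable ones form a $\mathbf\Pi^1_2$-complete class.

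## 1. Introduction

LCH means locally compact Hausdorff. Bases contain $\emptyset$, and a *$\cup$-basis* is a basis closed under finite unions. Unless stated otherwise, $S$ is a join semilattice with least element $0$. We call $S$ *representable* if it is order isomorphic to a $\cup$-basis of an LCH space. A basis that has binary meets as a poset is closed under intersections, so our results include the case of lattice bases.

### Previous results

Extending Wallman's theorem for compact spaces [9], Bice and Starling [3, Corollary 3.5] finitely axiomatized the lattice bases of LCH spaces that consist of relatively compact sets. Their axioms can be written using inclusion alone [3, Proposition 1.3]. They also characterized relatively compact $\cap$-closed bases by omitting types, with compact containment as the primitive relation [3, Corollary 5.8]. Later work goes in two directions.

* **Inclusion alone, keeping relative compactness.** In [4] the finite axiomatization is extended to $\cup$-bases and to locally Hausdorff spaces. Bice and Kubiś [2] characterize relatively compact $\cup$-closed subbases of $T_1$ spaces in which every point has a closed compact neighbourhood. They ask for a characterization without the last assumption [2, Question 2.7].
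* **Compact containment as an additional primitive.** Bice [1] finitely axiomatizes the $\cup$-bases of locally compact sober spaces in this language. Bases and pseudobases of LCH spaces are treated in [5], by conditions that are not first order.

I know of no earlier axiomatization that dispenses with both relative compactness and the additional relation. The difficulty is that the order then determines neither the space nor compact containment. For example, the clopen algebra of the Cantor set is also isomorphic to a $\cup$-basis of the Cantor set minus a point.

### The axioms

Write $u\perp v$ if $0$ is the only common lower bound of $u$ and $v$. Call $E\subseteq S$ *dense* if, whenever $p\not\le q$, some $e\in E$ satisfies $e\le p$ and $e\not\le q$. Define

$$c\prec a\iff c\le a\ \text{ and }\ \forall s\ \exists w\perp c\ (s\le a\vee w),$$

$$c\lhd a\iff c\le a\ \text{ and }\ \{t: t\le a\text{ or }t\perp c\}\text{ is dense}.$$

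The first is the rather below relation of [3]. For $a\le b$ put

$$C(a,b)=\{u\in S:\exists w\perp a\ (b\le u\vee w)\}.$$

This is an up-set containing $b$. Its intended meaning is the set of elements that cover the closure of $a$. Call $(a,b)$ a *chart* if $C=C(a,b)$ satisfies the following local versions of Wallman's axioms.

* **(C1)** If $u\vee t,\ v\vee t\in C$, there is $r\le u,v$ with $r\vee t\in C$.
* **(C2)** If $u\vee v\in C$, there are $u'\perp v'$ with $u'\vee v\in C$ and $u\vee v'\in C$.
* **(C3)** If $p\le a$ and $p\not\le q$, there is $t\ge q$ with $t\notin C$ and $p\vee t\in C$.

Finally, let

$$G_\lhd=\{c: c\lhd a\text{ for some chart }(a,b)\},\qquad G_\prec=\{c: c\prec a\text{ for some chart }(a,b)\}.$$

Both are down-sets. Each of the statements "$G_\lhd$ is dense", "$G_\prec$ is dense" and "$G_\prec=S$" is a single first-order sentence in the language $\{\le\}$.

### New results

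**Theorem A.**

1. If $S$ is representable, then $G_\lhd$ is dense.
2. The converse holds if $S$ is countable, or more generally has a countable dense subset.
3. For arbitrary $S$, the set $G_\lhd$ is dense if and only if $S$ is elementarily equivalent to a representable semilattice. Thus the first-order theory of all $\cup$-bases of LCH spaces is finitely axiomatizable.
4. If two LCH spaces have order isomorphic $\cup$-bases, there is a homeomorphism between dense open subspaces that matches the traces of corresponding basic sets.

Every $\cup$-basis of a second countable space has a countable dense subset, whatever its cardinality.

Call a $\cup$-basis *$\prec$-regular* if each member $u$ is the union of the members $r\prec u$. Relatively compact $\cup$-bases of LCH spaces are $\prec$-regular (§4). So is any $\cup$-basis containing the complements of arbitrarily small compact neighbourhoods of each point. Examples are the open sets of an LCH space, its cozero sets, and the open semialgebraic subsets of $\mathbb R^n$.

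**Theorem B.** Let $S$ have any cardinality.

1. $S$ is isomorphic to a $\prec$-regular $\cup$-basis of an LCH space if and only if $G_\prec$ is dense. In that case there is a canonical such space $\Omega(S)$, and every other one is a dense open subspace of it.
2. $S$ is isomorphic to a relatively compact $\cup$-basis of an LCH space if and only if $G_\prec=S$. The space is then $\Omega(S)$.

Part 2 recovers the representation theorem of [3] and the Hausdorff case of that of [4].

The three classes are distinct even as classes of abstract orders. The topology of a non-normal LCH space is $\prec$-regular. It is not isomorphic to a relatively compact $\cup$-basis, since it has a top element and lattice bases of compact Hausdorff spaces are normal lattices. The bounded open subsets of $\mathbb R$, together with $\mathbb R$, form a representable lattice. It has no $\prec$-regular representation, since $r\prec u\ne\mathbb R$ forces $r=\emptyset$.

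The last theorem shows the limits of these results.

**Theorem C.**

1. There is a distributive lattice of size $\aleph_1$ in which $G_\lhd$ is dense but which is not representable. Hence representability is not first-order axiomatizable, and the cardinality bound in Theorem A(2) is optimal.
2. No Borel class of countable posets contains all orders isomorphic to countable $\cap$-closed bases of compact metrizable spaces and contains only orders isomorphic to bases of LCH spaces. Hence, in the language $\{\le\}$, neither bases nor $\cap$-closed bases of LCH spaces are characterized by countably many sentences and omitted types, with or without relative compactness.
3. The semilattices in [2, Question 2.7] are exactly those in which every proper ideal lies in a maximal ideal and every principal ideal is an intersection of maximal ideals. The countable ones form a $\mathbf\Pi^1_2$-complete class under Borel reductions, even among distributive lattices.

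## 2. Realizations and charts

An *ideal* is a nonempty down-set closed under $\vee$. A *prime filter* is a nonempty, downward directed set whose complement is an ideal. Let $\operatorname{Spec}S$ be the set of prime filters. For $X\subseteq\operatorname{Spec}S$ put
$$X_s=\{x\in X:s\in x\}.$$
These sets form a basis of a topology on $X$. We have $X_0=\emptyset$ and $X_{s\vee t}=X_s\cup X_t$, and $s\perp t$ implies $X_s\cap X_t=\emptyset$.

Call $X$ *faithful below $a$* if $X_p\not\subseteq X_q$ whenever $p\le a$ and $p\not\le q$. Call $X$ a *realization* if it is faithful below every element.

If $S$ is a $\cup$-basis of a $T_0$ space, the map $x\mapsto\{s:x\in s\}$ identifies that space with a realization. So $S$ is representable exactly when it has an LCH realization. In a realization, $s\perp t$ is equivalent to $X_s\cap X_t=\emptyset$, and every realization is topologically dense in $\operatorname{Spec}S$.

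We use four elementary facts.

* **(F1)** If $L\subseteq U\subseteq X$ with $L$ compact and $U$ open, then $L\subseteq X_s\subseteq U$ for some $s$.
* **(F2)** If $X$ is a realization and $E$ is a down-set with $X=\bigcup_{e\in E}X_e$, then $E$ is dense.
* **(F3)** For any $X$, $c\prec a$ implies $\overline{X_c}\subseteq X_a$. If $X$ is a realization, $\overline{X_c}\subseteq X_a$ implies $c\lhd a$.
* **(F4)** A dense locally compact subspace of a Hausdorff space is open.

Here (F1) and (F4) are standard. For (F2), take $x\in X_p\setminus X_q$ and an element of $x\cap E$ below $p$. For the first part of (F3), let $x\in\overline{X_c}$, choose $s\in x$, and choose $w\perp c$ with $s\le a\vee w$. Then $w\notin x$, so $a\in x$. The second part follows from (F2).

The first lemma is a local form of Wallman's construction.

**Lemma 1.** Let $(a,b)$ be a chart. Let $K=K(a,b)$ consist of the complements of those ideals that are maximal among ideals disjoint from $C=C(a,b)$. Then $K$ is a compact subspace of $\operatorname{Spec}S$ that is faithful below $a$. Distinct points of $K$ contain orthogonal elements, so $K$ is Hausdorff.

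*Proof.* Every $x\in K$ includes $C$, and maximality gives
$$u\in x\iff u\vee t\in C\text{ for some }t\notin x.\tag{1}$$
If $u,v\in x$, then joining two witnesses gives $t\notin x$ with $u\vee t,\ v\vee t\in C$. By (C1) and (1), some $r\le u,v$ lies in $x$. Since also $b\in x$, the set $x$ is a prime filter.

Suppose the sets $K_s$, $s\in E$, cover $K$. By Zorn's lemma, the ideal generated by $E$ must meet $C$. So the join of a finite subset of $E$ lies in $C$, and this subset gives a finite subcover.

Let $x\ne y$ in $K$. By maximality there is $u\in x\setminus y$. Choose $v\notin x$ with $u\vee v\in C$, and take $u'\perp v'$ as in (C2). Then $u'\in x$ and $v'\in y$.

Finally, let $p\le a$ and $p\not\le q$, and take $t$ as in (C3). The principal ideal of $t$ misses $C$, so some $x\in K$ omits $t$. Then $p\in x$ and $q\notin x$. ∎

**Lemma 2.** Let $X$ be a realization, let $a\le b$, and let $H\supseteq X_b$ be an open Hausdorff subspace of $X$. Suppose, with closures taken in $H$, that $\overline{X_a}\subseteq X_b$ and $\overline{X_b}$ is compact. Then $(a,b)$ is a chart.

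*Proof.* Put $L=\overline{X_a}$. We claim that $C(a,b)=\{u:L\subseteq X_u\}$. If $b\le u\vee w$ and $w\perp a$, then $X_w$ misses $L$, so $L\subseteq X_u$. Conversely, if $L\subseteq X_u$, then (F1) gives $w$ with $\overline{X_b}\setminus X_u\subseteq X_w\subseteq H\setminus L$. This $w$ witnesses $u\in C(a,b)$.

For (C1), use (F1) to choose $r$ with $L\setminus X_t\subseteq X_r\subseteq X_u\cap X_v$.

For (C2), the sets $L\setminus X_v$ and $L\setminus X_u$ are disjoint compact subsets of $H$. By (F1) they have disjoint neighbourhoods $X_{u'}$ and $X_{v'}$.

For (C3), take $x\in X_p\setminus X_q\subseteq L$. Choose $t'$ with $L\setminus X_p\subseteq X_{t'}\subseteq H\setminus\{x\}$, and put $t=t'\vee q$. ∎

**Lemma 3.** Suppose $X$ is faithful below $u$ and $X_u\subseteq L\subseteq X$ with $L$ compact. Then every prime filter $z$ containing $u$ includes a member of $L$.

*Proof.* Otherwise the sets $X_s$, $s\notin z$, cover $L$. Since $S\setminus z$ is an ideal, a single one of them covers $L$. Faithfulness gives $u\le s\notin z$, a contradiction. ∎

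Different charts may assign different points to the same element of $S$. The next lemma says that they agree on a dense set of elements.

**Lemma 4.** Let $X,Y\subseteq\operatorname{Spec}S$ be LCH and faithful below $p$, and let $p\not\le q$. Then there is $t\le p$ with $t\not\le q$ and $X_t=Y_t$.

*Proof.* Use local compactness at a point of $X_p\setminus X_q$ to choose $u\le p$ such that $u\not\le q$ and $X_u$ has compact closure in $X$. Likewise, using a point of $Y_u\setminus Y_q$, choose $v\le u$ such that $v\not\le q$ and $Y_v$ lies in a compact subset of $Y_u$.

Let $z\in X_v$. Lemma 3 for $Y$ gives $y\in Y_u$ with $y\subseteq z$. Lemma 3 for $X$ then gives $x\in X$ with $x\subseteq y$. Every neighbourhood of $x$ in $X$ contains $z$, so $x=z$, and hence $z=y$. Thus $X_v\subseteq Y$.

Repeat the argument with $X$ and $Y$ exchanged and with $v$ in place of $p$. This gives $t\le v$ with $t\not\le q$ and $Y_t\subseteq X$. Then $X_t=Y_t$. ∎

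## 3. Proof of Theorem A

**(1)** Let $X$ be an LCH realization and $x\in X$. Choose $b,a,c\in x$ such that $\overline{X_b}$ is compact, $\overline{X_a}\subseteq X_b$ and $\overline{X_c}\subseteq X_a$. By Lemma 2 and (F3), $c\in G_\lhd$. So $G_\lhd$ is dense by (F2).

**(2)** The intersection of a dense set with a dense down-set is dense. Hence $G_\lhd$ contains a countable dense set $\{c_0,c_1,\dots\}$. Choose charts $(a_n,b_n)$ with $c_n\lhd a_n$, and write $K^n=K(a_n,b_n)$.

Let $I_n$ be the set of $t\le c_n$ such that
$$\text{for every }m\le n,\qquad t\perp c_m\quad\text{or}\quad K^m_t=K^n_t.\tag{2}$$
Each alternative in (2) passes to smaller elements. We show that
$$X=\bigcup_n\ \bigcup_{t\in I_n}K^n_t$$
is an LCH realization.

*$X$ is a realization.* Let $p\not\le q$, and choose $n$ with $c_n\le p$ and $c_n\not\le q$. Starting from $t=c_n$, we shrink $t$ for each $m<n$ in turn, keeping $t\not\le q$. Since $c_m\lhd a_m$, we can arrange that $t\perp c_m$ or $t\le a_m$. In the second case both $K^m$ and $K^n$ are faithful below $t$, so Lemma 4 lets us arrange $K^m_t=K^n_t$. After these finitely many steps, $t\in I_n$. By Lemma 1 there is a point in $K^n_t\setminus K^n_q$, and it lies in $X_p\setminus X_q$.

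*$X$ is Hausdorff.* Take distinct points $y\in K^n_t$ and $z\in K^l_s$, where $t\in I_n$, $s\in I_l$ and $n\le l$. By (2) for $s$, either $s\perp c_n$ or $z\in K^n$. In the first case $s\perp t$. In the second, Lemma 1 applies. Either way, $y$ and $z$ contain orthogonal elements.

*$X$ is locally compact.* We claim that $X_t=K^n_t$ for $t\in I_n$. Let $z\in X_t$, say $z\in K^l_s$ with $s\in I_l$. The filter $z$ contains $s,t,c_l,c_n$, so no two of these are orthogonal. If $n\le l$, then (2) for $s$ gives $z\in K^l_s=K^n_s$. If $l<n$, then (2) for $t$ gives $z\in K^l_t=K^n_t$. This proves the claim. Thus $X$ has an open cover by open subspaces of compact Hausdorff spaces.

**(3)** If $G_\lhd$ is dense, apply (2) to a countable elementary substructure of $S$. The converse follows from (1).

**(4)** Regard the spaces as realizations $X,Y$ of the same $S$. The set $W=\bigcup\{X_t:X_t=Y_t\}$ is open in both. It is a realization by Lemma 4, so it is dense in both. ∎

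## 4. Proof of Theorem B

Call a prime filter $y$ *round* if for each $u\in y$ there is $r\in y$ with $r\prec u$. A realization is $\prec$-regular exactly when all its points are round. Define
$$\Omega=\Omega(S)=\{y\in\operatorname{Spec}S: y\text{ is round and meets }G_\prec\}.$$

We first observe:

$(*)$ *If $y$ is round and $x$ is a prime filter with $y\not\subseteq x$, then $y$ and $x$ contain orthogonal elements.*

Indeed, take $u\in y\setminus x$, then $r\in y$ with $r\prec u$, and any $s\in x$. There is $w\perp r$ with $s\le u\vee w$, and necessarily $w\in x$.

It follows that $\Omega$ is Hausdorff, and that a round prime filter includes no other prime filter.

**(1)** Suppose $G_\prec$ is dense. By Lemma 1, $\operatorname{Spec}S$ is a realization. Consequently, for each $r$, the set $\{w:w\perp r\}$ is closed under joins.

Let $c\prec a$, where $(a,b)$ is a chart, and put $K=K(a,b)$. We claim that
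$$\Omega_c=K_c.\tag{3}$$

Let $x\in K_c$ and $u\in x$. By equation (1) there is $v\notin x$ with $u\vee v\in C(a,b)$. Take $u'\perp v'$ from (C2). Then $u'\in x$, and $b\le u\vee v'\vee w$ for some $w\perp a$. Choose $r\in x$ below $c$, $u$ and $u'$. For any $s$ there is $w'\perp c$ with $s\le a\vee w'$. Therefore
$$s\le u\vee(v'\vee w\vee w')\qquad\text{and}\qquad r\perp v'\vee w\vee w'.$$
So $r\prec u$. Hence $x$ is round and $x\in\Omega_c$.

Conversely, each $y\in\Omega_c$ includes a point of $K$ by Lemma 3, and equals that point by $(*)$. This proves (3).

By (3) and Lemma 1, $\Omega$ is locally compact and faithful below each element of $G_\prec$. As $G_\prec$ is dense, $\Omega$ is a $\prec$-regular LCH realization.

Now let $X$ be any $\prec$-regular LCH realization of a semilattice $S$, and let $x\in X$. Choose $b\in x$ with $\overline{X_b}$ compact, and then $a,c\in x$ with $c\prec a\prec b$. By (F3) and Lemma 2, $c\in G_\prec$. Hence $X\subseteq\Omega$, and $G_\prec$ is dense by (F2). The subspace $X$ is dense in $\Omega$, so it is open by (F4).

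**(2)** Let $X$ be an LCH realization in which every $\overline{X_s}$ is compact. If $\overline{X_c}\subseteq X_a$, then $c\prec a$: given $s$, use (F1) to find $w$ with
$$\overline{X_s}\setminus X_a\subseteq X_w\subseteq X\setminus\overline{X_c}.$$
So $X$ is $\prec$-regular, and $X\subseteq\Omega$. For every $c$, (F1) gives $a,b$ with $\overline{X_c}\subseteq X_a$ and $\overline{X_a}\subseteq X_b$. Hence $G_\prec=S$ by Lemma 2. Each point of $\Omega$ includes a point of $X$ by Lemma 3, so $X=\Omega$ by $(*)$.

Conversely, suppose $G_\prec=S$, and let $s\in S$. Choose $s\prec c\prec a$ with $(a,b)$ a chart, and put $K=K(a,b)$. By (3), $\Omega_c=K_c$, and hence $\Omega_s=K_s$. The closure of $K_s$ in $K$ is compact, and by (F3) it lies in $K_c\subseteq\Omega$. So $\Omega_s$ is relatively compact in $\Omega$. ∎

## 5. Proof of Theorem C(1)

Let $(d_n)$ be a dense sequence of distinct points of $2^\omega$. Put
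$$P=2^\omega\times\{0\},\qquad D=\{(d_n,2^{-n-k}):n,k\in\omega\},\qquad M=P\cup D\subseteq 2^\omega\times\mathbb R.$$
Then $M$ is compact, metrizable and zero-dimensional. The set $D$ consists of isolated points, and it is the union of sequences of which the $n$-th converges to $(d_n,0)$.

Fix $A\subseteq2^\omega$ of size $\aleph_1$. For each $\alpha\in A$ take a copy $M^\alpha=P^\alpha\cup D^\alpha$ of $M$, and write $d^\alpha_n$ for its copy of $(d_n,0)$. Whenever $\alpha|n=\beta|n$, identify the $n$-th sequences of $M^\alpha$ and $M^\beta$ term by term. Do not identify their limits. The resulting space $Z$ is $T_1$, and each $M^\alpha$ is an open subspace of it.

Let $S$ be the lattice of subsets of $Z$ generated by the sets $D^\alpha$ and the relatively clopen subsets of the $M^\alpha$. It has size $\aleph_1$ and is a $\cup$-basis of $Z$, so we regard $Z$ as a realization. The traces of members of $S$ on $P^\alpha$ are exactly the clopen subsets of $P^\alpha$.

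**$G_\lhd$ is dense.** Let $Y=Z\setminus\{d^\alpha_n:\alpha\in A,\ n\in\omega\}$. This is still a realization. Indeed, if $p,q\in S$ and $p\setminus q$ meets $P^\alpha$, it does so in a nonempty clopen set, which is uncountable.

For $\beta\ne\alpha$, the set $M^\alpha\cap M^\beta$ consists of finitely many of the sequences, and their limits in $M^\beta$ have been removed. So $M^\alpha\cap Y$ is closed in $Y$.

Let $a$ be a clopen subset of $M^\alpha$. Then $Y_a$ is closed in $Y$, so $a\lhd a$ by (F3). Lemma 2, applied to $Z$ with $H=Z_a$, shows that $(a,a)$ is a chart. These sets $a$ cover $Z$, so $G_\lhd$ is dense by (F2).

**$S$ is not representable.** First, the prime filters containing $M^\alpha$ but not $D^\alpha$ are exactly the points of $P^\alpha$. To see this, let $x$ be such a filter. If $u\in x$ and $u\cap P^\alpha\subseteq v\in S$, then $u\cap M^\alpha\subseteq v\cup D^\alpha$, so $v\in x$. Thus $x$ is the preimage of a prime filter of the clopen algebra of $P^\alpha$, and so is a point of $P^\alpha$.

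Suppose $X$ is an LCH realization. Then
$$X\cap P^\alpha=X_{M^\alpha}\setminus X_{D^\alpha}$$
is locally closed in $X$, hence locally compact. It is dense in $P^\alpha$, because every clopen $a\subseteq M^\alpha$ meeting $P^\alpha$ satisfies $a\not\le D^\alpha$. By (F4) it is open in $P^\alpha$, so it contains some $d^\alpha_{n(\alpha)}$.

There are only countably many finite sequences $\alpha|n(\alpha)$. So there are $\alpha\ne\beta$ with $n(\alpha)=n(\beta)=n$ and $\alpha|n=\beta|n$. If $u,v\in S$ contain $d_n^\alpha$ and $d_n^\beta$ respectively, both contain a tail of the shared sequence. Thus $u\cap v\ne\emptyset$, and so $X_u\cap X_v\ne\emptyset$. The distinct points $d_n^\alpha,d_n^\beta\in X$ cannot be separated, a contradiction.

By Theorem A(3), $S$ is elementarily equivalent to a representable lattice. So representability is not first-order axiomatizable. ∎

## 6. Proof of Theorem C(2)

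Countably infinite orders are coded as relations on $\omega$. In this section and the next, we construct infinite families of sets depending on a parameter. Their members are indexed by a fixed countable set of names, and inclusion between two named sets is a Borel condition on the parameter. Discarding each name that repeats an earlier set gives a Borel map into the space of codes.

We use two classical theorems.

* **Hurewicz** [7, Theorem 27.5]: the uncountable compact subsets of $[0,1]$ form a complete analytic, hence non-Borel, subset of the hyperspace.
* **Sierpiński** [6, Theorem 6.1.27]: $[0,1]$ is not a union of countably many pairwise disjoint closed proper subsets.

It suffices to assign to each compact $F\subseteq[0,1]$, in a Borel way, a poset $P_F$ with these properties:

(a) If $F$ is uncountable, $P_F$ is isomorphic to a $\cap$-closed basis of a compact metrizable space.

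(b) If $F$ is countable, $P_F$ is not isomorphic to any basis of an LCH space.

The statement about types then follows, since countably many sentences and omitted types define a Borel class.

**Construction.** Let $(J_n)$ list the closed subintervals of $[0,1]$ with rational endpoints, including singletons, each infinitely often. Let $\mathcal I$ consist of the sets $(r,s)\cap[0,1]$, with $r,s\in\mathbb Q$, whose closure is not $[0,1]$. Put
$$N=\{n:J_n\text{ is a singleton or }J_n\cap F=\emptyset\},$$
$$U(I,k)=\{n\in N:n\ge k,\ J_n\subseteq I\}\qquad(I\in\mathcal I,\ k\in\omega).$$
Let $Q$ consist of $\emptyset$, the singletons of $N$, and the sets $U(I,k)$. Write $W_m=\{j\in\omega:j\ge m\}\times N$, and let $P_F$ consist of the sets
$$\{m\}\times U,\qquad W_m,\qquad W_m\cup\{\infty\}\qquad(m\in\omega,\ U\in Q).$$
Both $Q$ and $P_F$ are closed under intersections.

**Proof of (a).** Take a nonatomic Borel probability measure $\mu$ concentrated on $F$, and put $h(t)=\mu[0,t]$. This is a continuous nondecreasing map of $[0,1]$ onto itself. For $n\in N$ it has a constant value $h_n$ on $J_n$. The space
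$$X=([0,1]\times\{0\})\cup\{(h_n,2^{-n}):n\in N\}$$
is compact. Identify $n\in N$ with $(h_n,2^{-n})$. Then $N$ is a dense set of isolated points, since each rational singleton is listed infinitely often.

For $U\subseteq N$ let $U^*=X\setminus\overline{N\setminus U}$. This operation preserves finite intersections, and $U^*\cap N=U$ and $U^*\subseteq\overline U$. In particular $\emptyset^*=\emptyset$ and $\{n\}^*=\{n\}$.

Given $y\in[0,1]$ and $\varepsilon>0$, choose $I\in\mathcal I$ containing the proper closed subinterval $h^{-1}(y)$, with $|h-y|<\varepsilon$ on $I$. The compact set $h([0,1]\setminus I)$ omits $y$. So $J_n\subseteq I$ whenever $n\in N$ and $h_n$ is close enough to $y$. Hence, for every $k$,
$$(y,0)\in U(I,k)^*\subseteq[y-\varepsilon,y+\varepsilon]\times[0,2^{-k}].$$
Thus $\{U^*:U\in Q\}$ is a basis of $X$.

The sets $\{m\}\times U^*$, together with the tails $\{j:j\ge m\}\times X$ with and without $\infty$, form a $\cap$-closed basis of the one-point compactification of $\omega\times X$. Taking traces on $(\omega\times N)\cup\{\infty\}$ is an isomorphism onto $P_F$.

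**Proof of (b).** Suppose $p\mapsto Y_p$ is an isomorphism of $P_F$ onto a basis of an LCH space $Y$. Minimal nonempty basic sets are singletons. So we may identify $\omega\times N$ with a set of isolated points of $Y$, with $(m,n)\in Y_p$ if and only if $(m,n)\in p$.

There is a point in $Y_{W_0\cup\{\infty\}}\setminus Y_{W_0}$. All its basic neighbourhoods have the form $Y_{W_m\cup\{\infty\}}$, so one of these has compact closure. Fix this $m$ and identify $N$ with $\{m\}\times N$. Then $\overline N$ is compact. Put $R=\overline N\setminus N$ and $V(I,k)=Y_{\{m\}\times U(I,k)}$. Every infinite subset of $N$ has an accumulation point in $R$.

A basic neighbourhood of $x\in R$ contains infinitely many points of $N$. If it also omits a point of $N$, it must be some $V(I,k)$. So $x$ has a neighbourhood base of sets of this form. Define
$$\mathcal I_x=\{I\in\mathcal I:x\in V(I,k)\text{ for some }k\},\qquad H_x=\bigcap_{I\in\mathcal I_x}\overline I.$$
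Each $H_x$ is a closed proper subset of $[0,1]$. We establish four properties.

1. *If $x\ne x'$, there are disjoint $I\in\mathcal I_x$ and $I'\in\mathcal I_{x'}$.* Take disjoint neighbourhoods $V(I,k)$ and $V(I',k')$. A rational in $I\cap I'$ would give them a common point of $N$.

2. *For each $n\in N$ there is $z\in R$ such that $J_n\subseteq I$ for all $I\in\mathcal I_z$.* Take an accumulation point of $\{j:J_j=J_n\}$.

3. *Every $t\in[0,1]$ lies in some $H_x$.* Take distinct $n_i$ with $J_{n_i}=\{t_i\}$ and $t_i\to t$. Let $x$ be an accumulation point of the $n_i$. Each $I\in\mathcal I_x$ contains $t_i$ for infinitely many $i$, so $t\in\overline I$.

4. *The sets $H_x$ are pairwise disjoint.* Suppose $t\in H_x\cap H_{x'}$ with $x\ne x'$. By property 1, $t$ is a common boundary point of two members of $\mathcal I$, so it is rational. Apply property 2 to $\{t\}$ to obtain $z$. Every member of $\mathcal I_z$ is a neighbourhood of $t$, so it meets every member of $\mathcal I_x$ and of $\mathcal I_{x'}$. Property 1 gives $x=z=x'$, a contradiction.

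Each point outside $F$ lies in some $J_n$ with $n\in N$. Since $F$ is countable, properties 2 and 3 show that countably many of the $H_x$ cover $[0,1]$. With property 4, this contradicts Sierpiński's theorem. ∎

## 7. Proof of Theorem C(3)

In this section we follow [2] and call $R\subseteq X$ *relatively compact* if every open cover of $X$ has a finite subfamily covering $R$. In LCH spaces this is the usual notion.

Let $\mathcal K$ be the class of join semilattices isomorphic to a $\cup$-closed subbasis of a $T_1$ space $X$ that consists of relatively compact sets, has union $X$ and has empty intersection. A least element is not required. Question 2.7 of [2] asks for an order theoretic characterization of $\mathcal K$.

The next lemma uses the maximal ideal spectrum of [2]. Its necessity half is essentially [2, Theorem 2.6].

**Lemma 5.** $S\in\mathcal K$ if and only if the following hold.

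* **(M1)** Every proper ideal lies in a maximal ideal.
* **(M2)** If $p\not\le q$, some maximal ideal contains $q$ but not $p$.

*Proof.* Let $S$ be such a subbasis of $X$. The proper ideals $I_x=\{s:x\notin s\}$ are pairwise incomparable, since $X$ is $T_1$. An ideal contained in no $I_x$ covers $X$, so it equals $S$ by relative compactness. Thus the $I_x$ are maximal, and (M1) and (M2) hold.

Conversely, let $X$ be the set of maximal ideals, with subbasis $X_s=\{\mathfrak m:s\notin\mathfrak m\}$. By (M2), all requirements except relative compactness are immediate.

Suppose an open cover of $X$ has no finite subfamily covering $X_s$. Take an ultrafilter $\mathcal U$ on $X$ containing $X_s$ and the complement of each member of the cover. The set $\{t:X_t\notin\mathcal U\}$ is empty or a proper ideal, so it lies in some $\mathfrak m\in X$. Then $\mathcal U$ converges to $\mathfrak m$. So $\mathcal U$ contains a member of the cover, a contradiction. ∎

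A proper ideal $\mathfrak m$ is maximal exactly when
$$\forall g\notin\mathfrak m\ \forall s\ \exists t\in\mathfrak m\ (s\le g\vee t).$$
Hence the countable members of $\mathcal K$ form a $\mathbf\Pi^1_2$ class. We prove hardness in three steps. All trees below contain the empty sequence.

### Step 1: one tree

A *code of height $n$* is a tuple $c=(E_0,\dots,E_{n-1})$ of finite subsets of $\omega^{<\omega}$, all of whose members have length at least $n$. For a tree $T\subseteq\omega^{<\omega}$ put
$$q_T(c)=\{(k,t)\in n\times T: t\text{ extends no member of }E_k\}.$$
Here $n=\{0,\dots,n-1\}$, and a sequence counts as extending itself. The set $q_T(c)$ determines the height, since it contains $(k,\emptyset)$ exactly when $k<n$.

These sets form a countable lattice $Q(T)$ of sets, in which the sets $n\times T$ are cofinal. Indeed, let $c,c'$ have heights $n\le n'$.

* The intersection has the code $(E_k\cup E_k')_{k<n}$.
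* The union has a code of height $n'$. For $k<n$, its $k$-th entry consists of the longer member of each comparable pair in $E_k\times E'_k$. For $n\le k<n'$, its $k$-th entry is $E'_k$.

These operations on codes do not depend on $T$. Also, for codes of arbitrary heights $n,n'$,
$$q_T(c)\subseteq q_T(c')\iff n\le n'\text{ and, for }k<n,\text{ each member of }E'_k\cap T\text{ extends a member of }E_k.\tag{4}$$

**Lemma 6.** If $T$ has an infinite branch, then $Q(T)$ satisfies (M1). Otherwise $Q(T)$ has no maximal ideal.

*Proof.* For an infinite branch $y$ and $k\in\omega$, let
$$\mathfrak m_{k,y}=\{q\in Q(T):(k,y|j)\notin q\text{ for all large }j\}.$$
This is a proper ideal, and we show that it is maximal. If $q\notin\mathfrak m_{k,y}$, then for all large $j$ the set $q$ contains every $(k,t)$ with $t\in T$ extending $y|j$. For such $j>k$, let $q'$ have the code of height $j$ with $k$-th entry $\{y|j\}$ and all other entries empty. Then $q'\in\mathfrak m_{k,y}$ and $q\cup q'\supseteq j\times T$. This proves maximality.

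Now let $I$ be a proper ideal. If its members have height at most $k$, then $I$ is strictly contained in the proper ideal generated by $(k+1)\times T$. So $I$ is not maximal. Also $I\subseteq\mathfrak m_{k,y}$ for every infinite branch $y$.

If the heights are unbounded, take an increasing cofinal sequence $(q_i)$ in $I$, with heights $n_i\to\infty$. As $I$ is proper, there is $k$ such that no $q_i$ includes $\{k\}\times T$. We may assume that all $n_i>k$. The sets $R_i=\{t\in T:(k,t)\notin q_i\}$ are nonempty and decreasing. Each has finitely many minimal elements, all of length at least $n_i$. Each minimal element of $R_{i+1}$ extends one of $R_i$. König's lemma gives a chain of elements $t_i\in R_i$. Its union is an infinite branch $y$, and $I\subseteq\mathfrak m_{k,y}$.

Both assertions follow. ∎

### Step 2: a family of trees

Let $T$ be a tree on $2\times\omega$. For $x\in2^\omega$, let $T_x$ consist of those $t\in\omega^{<\omega}$ such that $(x|n,t)\in T$, where $n$ is the length of $t$. Let $L_T$ consist of the functions
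$$f(x)=q_{T_x}(c(x))\qquad(x\in2^\omega),$$
where $c$ is a locally constant function from $2^\omega$ to codes.

Under pointwise operations, $L_T$ is a countable distributive lattice with $0$. Evaluation at $x$ is a homomorphism onto $Q(T_x)$. By (4), the set $\{x:f(x)\subseteq g(x)\}$ is clopen for all $f,g\in L_T$.

**Lemma 7.** $L_T$ satisfies (M1) if and only if every $T_x$ has an infinite branch.

*Proof.* For an ideal $I$, the set $I(x)=\{f(x):f\in I\}$ is an ideal of $Q(T_x)$. If $f(x)\in I(x)$ for every $x$, then compactness of $2^\omega$ puts $f$ below a finite join of members of $I$. Therefore $I$ is proper if and only if some $I(x)$ is proper.

Let $Z_x=\{f:f(x)=\emptyset\}$. If $I\supseteq Z_x$, then $I(x')=Q(T_{x'})$ for all $x'\ne x$, so $I$ is proper if and only if $I(x)$ is. It follows that the maximal ideals containing $Z_x$ are exactly the preimages of the maximal ideals of $Q(T_x)$.

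If some $T_x$ has no infinite branch, Lemma 6 shows that the proper ideal $Z_x$ lies in no maximal ideal. If every $T_x$ has one and $I$ is proper, choose $x$ with $I(x)$ proper. Extend $I(x)$ to a maximal ideal by Lemma 6 and take its preimage. ∎

### Step 3: securing (M2)

Fix a countable dense set $\Delta\subseteq2^\omega$, and put
$$A_f=\{(x,k,t,i):x\in\Delta,\ (k,t)\in f(x),\ i\in\omega\},\qquad N=\bigcup_{f\in L_T}A_f.$$
The map $f\mapsto A_f$ preserves joins and meets. Since $\{x:f(x)\subseteq g(x)\}$ is clopen, $A_f\setminus A_g$ is finite if and only if $f\le g$. Let $S_T$ be the countable lattice of subsets of $N$ that differ finitely from some $A_f$.

For $e\in N$, the ideal $\mathfrak m_e=\{A\in S_T:e\notin A\}$ is maximal, because $e\in A$ implies $B\subseteq A\cup(B\setminus\{e\})$ for all $B\in S_T$. These ideals witness (M2).

An ideal contained in no $\mathfrak m_e$ contains all finite subsets of $N$. The ideals containing all finite subsets of $N$ correspond, by an order isomorphism, to the ideals of $L_T$. So $S_T$ satisfies (M1) exactly when $L_T$ does. Lemmas 5 and 7 give
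$$S_T\in\mathcal K\iff\forall x\in2^\omega\ \exists y\in\omega^\omega\ \forall n\ \ (x|n,y|n)\in T.\tag{5}$$

Finally, let $B\subseteq2^\omega$ be $\mathbf\Pi^1_2$. By the tree representation of analytic sets [7, §25], there is a tree $W$ on $2\times2\times\omega$ with
$$z\in B\iff\forall x\in2^\omega\ \exists y\in\omega^\omega\ \forall n\ \ (z|n,x|n,y|n)\in W.$$
Let $W_z$ be the section of $W$ along $z$. By (5), the Borel map $z\mapsto S_{W_z}$ reduces $B$ to $\mathcal K$. This proves Theorem C(3). ∎

In particular, the countable members of $\mathcal K$ do not form a $\mathbf\Sigma^1_2$ class. So $\mathcal K$ is not defined by a first-order theory, by a sentence of $L_{\omega_1\omega}$, or by a second-order sentence whose prefix of relation quantifiers has the form $\exists^*\forall^*$. The $\forall\exists$ quantification over ideals in Lemma 5 cannot be avoided.

**Remark.** The pattern of Theorems A and C(1), a first-order condition that suffices for countable lattices and fails at $\aleph_1$, also occurs in Wehrung's work on spectra of Abelian lattice-ordered groups [8].
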